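\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Uniqueness and stability of discrete solitons at any power and any degree of nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the discrete nonlocal Schr\"odinger equation that describes waveguide arrays in nematic liquid crystals. For every degree of nonlocality and every power, we prove that the ground state is unique up to phase and translation, is centered on a waveguide, and is nonlinearly stable. Its power is a strictly increasing function of the propagation constant. No trial profile or small parameter is used. Above an explicit power, no imprinted chirp can remove the soliton from its waveguide.
\end{abstract}

\maketitle

\section{Introduction}

Discrete solitons in liquid crystalline arrays result from the balance between evanescent coupling and a nonlinear response that spreads over several channels. Fratalocchi and Assanto \cite{FA} derived a lattice equation for this system. With an exponential trial profile they found a monotone power curve, from which they inferred stability, and they reported solitons that survive a strong chirp. Ben \emph{et al.} \cite{Ben1,Ben2} later constructed exact stationary states, obtained existence, symmetry and monotonicity results for energy minimizers, and analyzed the linearization at weak coupling. To our knowledge, uniqueness and the slope of the exact power curve have not been established for general parameters. Neither follows from general principles. In local lattices, the spectral stability theorem of Ref.~\cite{SRK} assumes that the slope does not degenerate, and the slope is numerically seen to change sign when $|q|^2$ is replaced by $|q|^3$. In the continuum, solitons with a screened response are unique at fixed propagation constant (see Ref.~\cite{Lopes} and the account in Ref.~\cite{LZ}). Lv and Zhang \cite{LZ} recently proved monotonicity of the power along the three-dimensional ground states. Their proof uses a dilation identity, which a lattice does not have.

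In this paper we settle both questions for the full lattice equation, over its whole parameter range. Section \ref{tapp} states the results and shows that the soliton is site-centered and unique at each propagation constant. Section \ref{res} contains the main step, an estimate of the second variation that replaces the missing dilation identity. In Sec.~\ref{stab} we deduce the slope condition, uniqueness at fixed power, stability, and resistance to chirp.

\section{Theoretical approach}
\label{tapp}

Let $0<\kappa<\infty$, $\gamma=e^{-\kappa}$ and $\Delta q_n=q_{n+1}+q_{n-1}-2q_n$. The model is
\begin{equation}
\label{model}
i\frac{\partial q_n}{\partial\xi}+\Delta q_n+2q_n(G|q|^2)_n=0,\qquad
(G\rho)_n=G_0\sum_{m}\gamma^{|n-m|}\rho_m,\qquad G_0=\tanh\frac\kappa2 .
\end{equation}
Ref.~\cite{FA} prints $|m+n|$ in the kernel. We use the translation invariant form, as in Ref.~\cite{Ben1}; the two agree on even intensity profiles. We set
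\[
M^2=\frac{(1-\gamma)^2}{\gamma},\qquad \nu=\frac{(1-\gamma)^2}{1+\gamma}.
\]
Then $G=M^2(M^2-\Delta)^{-1}$, and its Fourier symbol $\hat G$ is positive. The flow is global in $\ell^2(\mathbb Z)$. It conserves the power $W=\|q\|^2$ and the Hamiltonian $H=T(q)-U(q)$, where
\[
T(q)=\sum_n|q_{n+1}-q_n|^2,\qquad U(q)=\langle|q|^2,G|q|^2\rangle .
\]
Solitons $q=e^{i\omega\xi}u/\sqrt2$ obey
\begin{equation}
\label{stat}
Du=Vu,\qquad D=\omega-\Delta,\qquad V=Gu^2 .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For every $\kappa>0$ the following hold.}
\begin{enumerate}
\item[(i)] \emph{For each $\omega>0$, Eq.~(\ref{stat}) has exactly one even solution $u_\omega\in\ell^2$ with $u_\omega>0$ and Fourier transform $\hat u_\omega>0$. It decreases strictly with $|n|$.}
\item[(ii)] \emph{The power $W(\omega)=\|u_\omega\|^2/2$ is analytic, satisfies $dW/d\omega>0$, and takes every positive value.}
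\item[(iii)] \emph{The minimizers of $H$ at power $W(\omega)$ are exactly the translates of $e^{i\alpha}u_\omega/\sqrt2$, $\alpha\in\mathbb R$.}
\item[(iv)] \emph{Every solution starting sufficiently close to $u_\omega/\sqrt2$ in $\ell^2$ stays, for all $\xi$, within any prescribed distance of the circle $\{e^{i\alpha}u_\omega/\sqrt2\}$.}
\item[(v)] \emph{If $W(\omega)>12/\nu$ and $q_n(0)=e^{i\alpha_n}u_{\omega,n}/\sqrt2$ with arbitrary real $\alpha_n$, then $\sum_{n\ne0}|q_n(\xi)|^2\le6/\nu$ for all $\xi$.}
\end{enumerate}

\subsection{Existence and centering}

We maximize $U(v)/\langle v,Dv\rangle^2$ and call the supremum $1/d(\omega)$. Take a maximizing sequence with $\langle v,Dv\rangle=1$. Since $U(v)\le\|v\|_\infty^2\|v\|^2$, after translations a subsequence converges pointwise to some $v\ne0$. Both functionals split asymptotically between $v$ and the remainder, so $t=\langle v,Dv\rangle\in(0,1]$ obeys $1\le t^2+(1-t)^2$. Hence $t=1$ and $v$ is a maximizer.

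If $v$ is any maximizer, so is $|v|$, and a multiple $u$ of $|v|$ solves Eq.~(\ref{stat}). The kernel of $D^{-1}$ is positive and summable, so $u>0$ and $u\in\ell^1$. Equality in $T(|v|)\le T(v)$ then forces $v$ to have constant phase.

We now adapt the Fourier rearrangement of Refs.~\cite{LS,BLS}. Define $u^\sharp$ by $\hat u^\sharp=|\hat u|$. This preserves $\langle u,Du\rangle$ and cannot decrease $U=\int\hat G\,|\hat u*\hat u|^2$, with integrals over the circle normalized. Thus $u^\sharp$ is an even maximizer that solves Eq.~(\ref{stat}). It is positive, since it has constant phase and $u^\sharp_0>0$.

By the Fourier transform of Eq.~(\ref{stat}), the set where $\hat u^\sharp>0$ contains its own threefold sum. It also contains a neighborhood of $0$, so it is the whole circle. Equality in $|\hat u*\hat u|\le|\hat u|*|\hat u|$ now makes $\hat u/|\hat u|$ a continuous character, that is, $e^{-in_0k}$ with $n_0$ an integer. Therefore every maximizer is, up to a constant factor and a translation, an even solution with $u>0$ and $\hat u>0$. We call this class of solutions $\mathcal P_\omega$.

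\subsection{Odd perturbations and uniqueness}

For $u\in\mathcal P_\omega$ define
\[
L_-=D-V,\qquad L_+f=L_-f-2uG(uf),\qquad Q(f)=\langle f,L_+f\rangle .
\]
If $f$ is real and odd, then $\hat f=i\hat u\vartheta$ with $\vartheta$ real and odd. On the torus $k_1+k_2+k_3+k_4=0$, let $dm$ have the positive density $\hat G(k_1+k_2)\prod_j\hat u(k_j)$, and write $\vartheta_j=\vartheta(k_j)$. Equation (\ref{stat}) and the symmetries of $dm$ give
\begin{equation}
\label{odd}
Q(f)=\int(\vartheta_1^2+\vartheta_1\vartheta_2+2\vartheta_1\vartheta_3)\,dm=\frac14\int(\vartheta_1+\vartheta_2+\vartheta_3+\vartheta_4)^2dm .
\end{equation}
If the last sum vanishes almost everywhere, averaging it over $k_2,k_3$ gives $\vartheta=0$. So $Q>0$ on nonzero odd sequences.

The form
\[
\langle f,(D-V)f\rangle-2\langle uf,\chi\rangle+\tfrac12\langle\chi,G^{-1}\chi\rangle
\]
has minimum $Q(f)$ over $\chi$, and it couples only nearest neighbors. By odd extension, it is positive on nonzero pairs $(f,\chi)$ supported in $n\ge1$.

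Let $\tilde u$ be another element of $\mathcal P_\omega$, or the shifted sequence $\tilde u_n=u_{n+1}$. With bars denoting the averages of the two solutions, $f=u-\tilde u$ and $\chi=V-\tilde V$ satisfy
\begin{equation}
\label{diff}
(D-\bar V)f=\bar u\chi,\qquad G^{-1}\chi=2\bar uf .
\end{equation}
The quadratic form of this system is the average of two forms of the above type. It is therefore positive on $n\ge1$, and its off-diagonal entries are nonpositive. Testing with the negative parts of $f$ and $\chi$ shows that $f_0,\chi_0\ge0$ implies $f_n,\chi_n\ge0$ for all $n\ge0$. If also $\chi_0>0$, the second equation excludes a first zero of $\chi$, so $\chi_n>0$ for all $n\ge0$.

Take $\tilde u\in\mathcal P_\omega$, labeled so that $f_0\ge0$. Since $\sum u\tilde u\chi=0$, we must have $\chi_0\le0$. The Wronskian $z_n=f_{n+1}u_n-f_nu_{n+1}$ satisfies
\[
z_{-1}=-z_0,\qquad z_n-z_{n-1}=-u_n\tilde u_n\chi_n,
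\]
while $\Delta\chi=M^2(\chi-2\bar uf)$. Induction gives $f_n\ge0$ and $\chi_{n+1}\le\chi_n\le0$ for $n\ge0$. As $\chi_n\to0$, both $\chi$ and $f$ vanish. Thus $\mathcal P_\omega$ has a single element.

Next take $\tilde u_n=u_{n+1}$. Here $f_0,\chi_0>0$ because $\hat u,\hat V>0$. Hence $b_n=V_n-V_{n+1}>0$ for $n\ge0$. Put
\[
\rho_n=u_n^2,\qquad w_n=u_nu_{n+1},\qquad S_n=\rho_n-u_{n+1}u_{n-1}.
\]
Equation (\ref{stat}) gives
\begin{equation}
\label{S}
S_n-S_{n+1}=w_nb_n .
\end{equation}
So $S_n$ decreases to zero for $n\ge0$. The profile is therefore strictly log-concave and strictly decreasing in $|n|$, which completes (i).

\section{Analysis of the discrete model}
\label{res}

In this section we prove that
\begin{equation}
\label{goal}
Q(f)>0\quad\text{for every real even }f\ne0\text{ with }\langle u,f\rangle=0 .
\end{equation}
We write the perturbation in terms of the power it displaces across each bond, and control all the outer sites by completing squares. What remains is an explicit inequality in two variables.

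\subsection{Bounds on the profile}

Define
\[
r_n=\frac1{R_n}=\frac{u_{n+1}}{u_n},\qquad s_n=\frac{S_n}{\rho_n}=1-r_nR_{n-1},\qquad C_n=2+\omega-V_n=r_n+R_{n-1},
\]
\[
A_n=\sum_{j\ge0}\gamma^j\rho_{n-j},\qquad B_n=\sum_{j\ge0}\gamma^j\rho_{n+j}=A_{-n},\qquad c_n=\frac{B_{n+1}}{\rho_n}.
\]
By log-concavity, $R_n$ and $A_n/\rho_n$ increase and $c_n$ decreases. We have
\[
V_n/G_0=A_n+\gamma B_{n+1}=\gamma A_{n-1}+B_n,\qquad b_n=\nu(A_n-B_{n+1}).
\]
The quantities
\[
\Gamma_n=\nu(1+\gamma)A_nB_{n+1},\qquad \Lambda_n=\nu(A_nB_n+\gamma A_{n-1}B_{n+1}),\qquad y_n=\Lambda_n/\rho_n
\]
satisfy
\begin{equation}
\label{LG}
\Lambda_n=\Gamma_n+\rho_nb_n,\qquad \Lambda_{n+1}=\Gamma_n-\rho_{n+1}b_n .
\end{equation}
With Eq.~(\ref{S}), this gives $\Lambda_n-\Lambda_{n+1}=(R_n+r_n)(S_n-S_{n+1})$. Hence, for $n\ge0$,
\begin{equation}
\label{ylow}
\Lambda_n\ge(R_n+r_n)S_n .
\end{equation}
Inserting $R_j+r_j=C_j+S_j/w_j$ and summing by parts, we also find
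\begin{equation}
\label{yup0}
\Lambda_n=C_nS_n+\sum_{j\ge n}b_j(S_j+S_{j+1})\le\Big(C_n+\sup_{j\ge n}y_j\Big)S_n .
\end{equation}
The last step uses $S_j+S_{j+1}\le(\Lambda_j+\Lambda_{j+1})/(R_j+r_j)$ and $\rho_j+\rho_{j+1}=(R_j+r_j)w_j$.

To bound the supremum, let $j>n\ge1$ and $R=R_{n-1}$. We have $y_j=\nu[A_j+\gamma c_j(A_j+A_{j-1})]$, with $A_j,A_{j-1}\le V_n/G_0$ and $c_j\le c_n$. Therefore
\[
\frac{y_j}{y_n}-1\le\frac{\gamma c_n[2B_n-(1-\gamma)A_{n-1}]}{B_n+\gamma A_{n-1}[1+(1+\gamma)c_n]} .
\]
Evenness and log-concavity give $A_{n-1}\ge R^2B_n$ and $c_n\le r_n^2/(1-\gamma r_n^2)$. It follows that
\begin{equation}
\label{sup}
\frac{y_j}{y_n}-1\le\frac{\gamma(1+\gamma)r_n^2}{1+\gamma R^2}\le\frac{2r_n^2}{1+R^2}.
\end{equation}
Since $C_n=(1-s_n)(R_n+r_{n-1})$, Eq.~(\ref{yup0}) becomes
\begin{equation}
\label{yup}
y_n\Big[1-\frac{2s_nr_nr_{n-1}}{1+R^2}\Big]\le s_n(R_n+r_{n-1}).
\end{equation}
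For $n\ge2$ this implies
\begin{equation}
\label{flux}
y_n\le s_n(R_n+R_{n-1}).
\end{equation}
Indeed, it suffices that $s_n(2-s_n)\le R^2-1$, which is trivial if $R^2\ge2$. Otherwise $S_n\le S_{n-1}$ gives $s_n\le t=R(R-1)<1$, and $R^2-1-t(2-t)=(R-1)^3(R+1)\ge0$.

The central sites are described by
\[
p=r_0^2,\quad s=s_1,\quad h=1-s,\quad \varrho=r_1^2=ph^2,\quad Y=r_0y_1,\quad \beta=r_0b_0=1-p-ps>0,
\]
where $0<p,s<1$. Equations (\ref{ylow}) and (\ref{yup}) read
\begin{equation}
\label{Y}
\frac sh(1+\varrho)\le Y\le\frac sh\,\frac{(1+p)(1+ph)}{1+p-2p^2sh}.
\end{equation}
We need three consequences:
\begin{equation}
\label{Y3}
Y\le1.05(1+p)\frac sh,\qquad Y-(1+p)s\le s^2\Big(\frac1h+2.1p^2\Big),\qquad \frac{2pY}{1+p}\le\frac{s(1+h)}h .
\end{equation}
For the first, put $z=ps<1-p$. Then $1+ph$ exceeds $1+p-2p^2sh$ by $z(2p-1-2z)\le z(1-4z)\le1/16$. This excess is positive only if $p>1/2$, where the denominator exceeds $11/8$. The second follows by inserting the first in $Y\le s(1/h+p)+2p^2shY/(1+p)$. The third follows from
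\[
(1+h)(1+p-2p^2sh)-2p(1+ph)\ge(1-p)(1+h-2ph^2)\ge0 .
\]

Not all pairs $(p,s)$ can occur. With $B=B_1/\rho_0$, Eq.~(\ref{LG}) gives
\[
1+\frac Y\beta=\frac{(1+\gamma)B(1+\gamma B)}{p[1-(1-\gamma)B]},\qquad p\le B\le\frac p{1-\gamma\varrho}.
\]
The right side increases with $B$. At the lower end it is at least $(1+\gamma)/(1-p+\gamma p)$, which is monotone in $\gamma$. At the upper end it equals
\[
\frac{(1+\gamma)[1+\gamma(p-\varrho)]}{(1-\gamma\varrho)[1-p+\gamma(p-\varrho)]}.
\]
This is a convex function of $\gamma$ divided by a positive concave one, so it is largest at $\gamma=0$ or $\gamma=1$. Hence
\begin{equation}
\label{ratio}
\min\Big\{\frac p{1-p},1\Big\}\le\frac Y\beta\le\max\Big\{\frac p{1-p},\frac{1+2p-\varrho^2}{(1-\varrho)^2}\Big\}.
\end{equation}

If $s\le0.1$, Eq.~(\ref{Y3}) gives $Y\le0.175$ for $p\le0.5$ and $Y<0.2$ for $p\le0.7$. The lower bound in Eq.~(\ref{ratio}) gives $Y>0.19$ on $[0.3,0.5]$ and $Y\ge0.23$ on $[0.5,0.7]$. Thus
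\begin{equation}
\label{slow}
s>0.1\quad\text{for }0.3\le p\le0.7 .
\end{equation}

If $s\ge0.3$, then $Y\ge3/7>p-0.3p^2/(1-p)\ge p\beta/(1-p)$. So the second upper bound in Eq.~(\ref{ratio}) applies, and with Eq.~(\ref{Y}) it gives
\[
\Psi(p,s)=\frac sh(1-\varrho-\varrho^2)-(1+2p)(1-p-ps)\le0 .
\]
For $s\ge0.3$, $\Psi$ increases with $s$ and is a convex quadratic in $p$, with $\Psi(0,s)\le0$ when $s\le1/2$. Substitution shows that $\Psi(p,0.55)>0$ for all $p$, and that $\Psi(p_*,s_*)>0$ for the other pairs below. Consequently $s<s_*$ whenever $p\ge p_*$:
\begin{equation}
\label{stair}
(p_*,s_*)=(0,0.55),\ (0.3,0.5),\ (0.45,0.45),\ (0.55,0.4),\ (0.65,1/3),\ (0.7,0.3).
\end{equation}

\subsection{Reduction to monotone perturbations}

For $f$ as in (\ref{goal}), set $g=f/u$, $\sigma=uf$ and $\varphi_n=g_n-g_{n+1}$. Then
\begin{equation}
\label{Q}
\tfrac12Q(f)=\sum_{n\ge0}w_n\varphi_n^2-\langle\sigma,G\sigma\rangle .
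\end{equation}
Because $r_n\le r_0<1$ for $n\ge0$, every $\varphi$ with $\sum w_n\varphi_n^2<\infty$ determines such an $f\in\ell^2$, continuously. Explicitly,
\[
\sigma=\sum_{t\ge0}\varphi_t\sigma^{t},\qquad \sigma^t_n=\rho_n(1_{|n|\le t}-\pi_t),
\]
where $\pi_t$ is the fraction of the power in $|n|\le t$.

We claim that $\langle\sigma^j,G\sigma^t\rangle\ge0$ for all $j,t$. An analogous step is used in the continuum in Ref.~\cite{LZ}. Let $c=\langle V,\sigma^t\rangle/\|u\|^2$, which is positive since $V$ decreases. On $n\ge0$, the sequence $\sigma^t-c$ never passes from negative to positive values. The same holds for $\chi=G\sigma^t-c$. Otherwise $\chi$ would have a negative local minimum followed by a positive local maximum, contradicting $(M^2-\Delta)\chi=M^2(\sigma^t-c)$. As $\sum\rho\chi=0$, we obtain
\[
\langle\sigma^j,G\sigma^t\rangle=\sum_{|n|\le j}\rho_n\chi_n\ge0 .
\]

Replacing $\varphi$ by $|\varphi|$ therefore does not increase $Q$, and we may assume $\varphi\ge0$. Then
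\[
J_n=\tfrac12\sigma_0+\sum_{j=1}^n\sigma_j>0,\qquad X_n=J_n/\rho_n\qquad(n\ge0),
\]
and $g_0=2X_0$, $g_{n+1}=X_{n+1}-R_n^2X_n$.

Setting $J_n=0$ for $n\ge N$ changes $\|f\|$ by a vanishing amount as $N\to\infty$; indeed $(J_{N-1}/u_N)^2\le\sum_{j\ge N}f_j^2/(1-p)$. It thus suffices to prove $Q\ge\mathrm{const}\cdot X_0^2$, with a positive constant depending only on $u$, for finitely supported $J\ge0$ with $X_0>0$.

\subsection{The nonlocal term}

Extend $J$ by $J_{-n-1}=-J_n$, so that $\sigma_n=J_n-J_{n-1}$ on $\mathbb Z$. In Fourier space one sees that $\langle\sigma,G\sigma\rangle$ is the minimum over $N$ of $T(N)+M^2\|N-J\|^2$. For any $N$ with the symmetry of $J$, this gives
\begin{equation}
\label{N}
\tfrac12\langle\sigma,G\sigma\rangle\le2N_0^2+M^2(N_0-J_0)^2+\mathcal E,\qquad
\mathcal E=\sum_{n\ge0}(N_{n+1}-N_n)^2+M^2\sum_{n\ge1}(N_n-J_n)^2 .
\end{equation}
Let $X^\circ$ be the odd extension of $X_n-X_0$ about $n=0$. For $n\ge0$ choose $N=X_0V+G(\rho X^\circ)$. We use $M^2(\rho_n-V_n)=b_n-b_{n-1}$, with $b_{-1}=-b_0$, together with
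\[
\langle\rho X^\circ,(1-G)\rho X^\circ\rangle=\sum_n\rho_n(\rho_n-V_n)(X_n^\circ)^2+G_0\sum_{i<j}\gamma^{j-i}\rho_i\rho_j(X^\circ_j-X^\circ_i)^2 .
\]
Summation by parts yields
\begin{equation}
\label{E}
\mathcal E=V_0b_0X_0^2+\sum_{n\ge1}(b_n-b_{n-1})\rho_nX_n^2+\frac{\nu(1-\gamma)}2\sum_{i,j\in\mathbb Z}\gamma^{|i-j|}A_{\min(i,j)}B_{\max(i,j)+1}\,\delta_i\delta_j ,
\end{equation}
where $\delta_n=\delta_{-n-1}=X_{n+1}-X_n$ for $n\ge0$.

Apply the Schur test to the last sum, with weights $e_n=e_{-n-1}=1/\rho_n$ for $n\ge0$. The sequence $A_je_j$ is nondecreasing on $\mathbb Z$, and $B_{j+1}e_j=c_j$ decreases for $j\ge0$. The weighted sum of row $n\ge0$ is thus at most $A_nB_{n+1}(1+\gamma c_{n+1}/c_n)/(1-\gamma)$, and negative rows follow by reflection. The last term of Eq.~(\ref{E}) is therefore at most $\sum_{n\ge0}(\Gamma_n-\epsilon_n)\delta_n^2$, with
\[
\epsilon_n=\nu\gamma A_nB_{n+1}(1-c_{n+1}/c_n)\ge0 .
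\]
Substituting $\rho_0=B_0-\gamma B_1$ shows that $2V_0^2+b_0(\rho_0-V_0)=2\Lambda_0$. Collecting terms, we obtain
\begin{equation}
\label{int}
\langle\sigma,G\sigma\rangle\le4\Lambda_0X_0^2+2\sum_{n\ge0}(I_n-\epsilon_n\delta_n^2),
\end{equation}
where
\[
I_n=\Gamma_n\delta_n^2+b_n(\rho_nX_n^2-\rho_{n+1}X_{n+1}^2)=\Lambda_nX_n^2-2\Gamma_nX_nX_{n+1}+\Lambda_{n+1}X_{n+1}^2 .
\]

The form $I_n$ need not be positive. However, completing the square gives $(R_n^2-1)I_n\ge[(R_n^2-1)\Gamma_n-\rho_nb_n]\delta_n^2$. Using $\rho_n=A_n-\gamma A_{n-1}$ and $1+\gamma c_{n+1}=R_n^2c_n$, we find
\[
(R_n^2-1)\Gamma_n-\rho_nb_n=\nu\gamma A_nB_{n+1}\Big(R_n^2-\frac{A_{n-1}}{A_n}\Big)-\epsilon_n\ge-\epsilon_n .
\]
Hence
\begin{equation}
\label{It}
tI_n+2\epsilon_n\delta_n^2\ge0\qquad\text{for }0\le t\le R_n^2-1 .
\end{equation}

\subsection{The diffraction term}

Choose $h\le\theta\le1$ and $\mu=2\theta p/(1+p)$. Since $1+\varrho\ge h(1+p)$, we have
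\[
0\le\mu(1+R_n^2)-2\le R_n^2-1\qquad(n\ge1).
\]
Put
\[
\zeta_n=\varphi_n-\mu\Lambda_nX_n/w_n,\qquad Z=R_1^2-1-\mu y_1R_1,\qquad D_n=R_n^2-R_{n-1}^2-\mu y_nR_n .
\]
By Eq.~(\ref{flux}), $D_n\ge0$ for $n\ge2$. Equation (\ref{LG}) gives the identity
\[
2g_{n+1}(\Lambda_{n+1}X_{n+1}-\Lambda_nX_n)=(1+R_n^2)I_n+(R_n^2-1)(\Lambda_nX_n^2-\Lambda_{n+1}X_{n+1}^2).
\]
Two summations by parts now yield
\begin{align}
\label{kin}
\sum_{n\ge1}w_n\varphi_n^2&=\sum_{n\ge1}w_n\zeta_n^2+\mu\Lambda_1X_1(2g_1+ZX_1)+\mu\sum_{n\ge1}(1+R_n^2)I_n+\mu\sum_{n\ge2}\Lambda_nD_nX_n^2,\\
\label{lin}
\sum_{n\ge1}\rho_n\zeta_n&=\rho_1(g_1+ZX_1)+\sum_{n\ge2}D_nJ_n\ge\rho_1(g_1+ZX_1).
\end{align}
We combine Eqs.~(\ref{Q}) and (\ref{int})--(\ref{kin}), and apply the Cauchy--Schwarz inequality to Eq.~(\ref{lin}). Only $X_0$ and $X_1$ are left:
\begin{equation}
\label{two}
\tfrac12Q\ge w_0\varphi_0^2-4\Lambda_0X_0^2-2I_0+\mu\Lambda_1X_1(2g_1+ZX_1)+\frac{\rho_1^2}{\Omega}(g_1+ZX_1)_+^2,\qquad \Omega=\sum_{n\ge1}\rho_nR_n .
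\end{equation}
For $n\ge2$, Eqs.~(\ref{ylow}) and (\ref{sup}) give $\rho_nR_n=w_{n-1}+R_nS_n\le w_{n-1}+(1+\varrho)y_1\rho_n$. Summing geometric bounds,
\begin{equation}
\label{Om}
\Omega\le\rho_1R_1\frac{1+e}{1-\varrho},\qquad e=(1+\varrho)Yh\varrho\le1.05\,p(1+p)(sh^2+sh^4)\le\frac{p(1+p)}4 .
\end{equation}
The last step uses $sh^2\le4/27$ and $sh^4\le256/3125$.

\subsection{The remaining inequality}

Let $x=X_1/X_0\ge0$ and
\[
v=\frac{2pY}{1+p},\qquad k=\frac{1-\theta vh}{h^2},\qquad \eta=\frac{h(1-\varrho)}{1+e},\qquad
a=\frac{2p\,r_0y_0}{1+p}=2p(1-p)+\frac{2p^2[Y-(1+p)s]}{1+p}.
\]
Here we used $r_0y_0=pY+(1+p)\beta$, which follows from Eq.~(\ref{LG}). Equation (\ref{two}) becomes
\begin{equation}
\label{Phi}
\frac{p\,r_0\,Q}{2\rho_0X_0^2}\ge(1+2p-px)^2-3(1+p)a+2pax+p\eta(kx-1)_+^2+pv\big\{2(1-\theta)x+[\theta(p+k)-1-p]x^2\big\}.
\end{equation}
The braces are nonnegative if $\theta(p+k)\ge1+p$. We use this in two cases.

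For $\theta=1$ the condition is $k\ge1$, which is the third inequality in Eq.~(\ref{Y3}).

For $\theta=0.8$, $p\le0.65$ and $1/3\le s\le0.55$, it follows from $1-1.68ps\ge(1.25+0.25p)h^2$. The difference of the two sides decreases with $p$ and is concave in $s$. It is positive at $p=0.65$ for $s=1/3$ and $s=0.55$.

For any $\tau>0$ we have
\[
(1+2p-px)^2\ge2(a+\tau)(1+2p-px)-(a+\tau)^2,\qquad
\eta(kx-1)_+^2\ge\frac{2\tau}k(kx-1)-\frac{\tau^2}{\eta k^2}.
\]
The terms in $x$ then cancel in Eq.~(\ref{Phi}), whose right side is thus at least
\begin{equation}
\label{F}
F=2\tau\Big(1+2p-a-\frac pk\Big)-\tau^2\Big(1+\frac p{\eta k^2}\Big)-a(1-p+a).
\end{equation}
This decreases with $a$ and increases with $k$ and $\eta$. It remains to find $\tau$ with $F>0$.

\emph{Broad solitons, $p\ge0.8$.} Take $\theta=1$. Here $ps<1-p$ gives $s<1/4$, and Eq.~(\ref{Y3}) gives $a\le2.4(1-p)\le0.48$. Also $e\le4.2s$, while
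\[
h(1-\varrho)=1-p+s[p(1+h+h^2)-1]\ge1-p+0.85s .
\]
Hence $\eta\ge1-p$. With $k\ge1$ and $\tau=1.3(1-p)$,
\[
F\ge(1-p)(2.6\times1.32-1.69-2.4\times3.4\times0.2)=0.11(1-p)>0 .
\]

\emph{The range $p\le0.8$.} By Eqs.~(\ref{Y3}) and (\ref{Om}), we obtain a lower bound $F(p,s)$ by substituting in Eq.~(\ref{F})
\begin{equation}
\label{sub}
a=2p(1-p)+\frac{2p^2s^2}{1+p}\Big(\frac1h+2.1p^2\Big),\qquad k=\frac{1-2.1\theta ps}{h^2},\qquad \eta=\frac{h(1-ph^2)}{1+p(1+p)/4}.
\end{equation}
Two convexity properties reduce its positivity to finitely many values.

First, $F$ is concave in $s$. Indeed, $a$ is positive and convex in $s$. With $L=1-2.1\theta ps>0$, the function $1/k=h^2/L$ is convex. The function $1/(\eta k^2)$ is a positive combination of the terms $h^{3+2j}/L^2$, $j\ge0$, which are convex as well.

Second, $\partial_p^2F\le16$ on the rectangles used below, where $\tau\le0.7$ and $a\le0.72$. Indeed, $p/k$ and $p/(\eta k^2)$ have nonnegative Taylor coefficients in $p$. Moreover $\partial_p^2a\ge-4$, so
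\[
-\partial_p^2[a(2\tau+1-p+a)]\le4(2\tau+1+2a)+\tfrac12<16 .
\]
On a rectangle of width $\ell$ in $p$, therefore, $F$ is at least its smallest corner value minus $2\ell^2$.

\begin{table}[h]
\caption{\label{tab} Values of $F$, rounded down, from direct substitution of Eq.~(\ref{sub}) in Eq.~(\ref{F}).}
\begin{tabular}{cc|ccc|cc}
\hline\hline
$\theta$&$\tau$&$p$&$s_-$&$s_+$&$F(p,s_-)$&$F(p,s_+)$\\
\hline
1&1/2&0&0&1/3&0.75&0.75\\
&&0.2&0&1/3&0.20&0.31\\
&&0.3&0&1/3&0.04&0.17\\
&&0.4&0.1&1/3&0.04&0.10\\
&&0.5&0.1&1/3&0.05&0.08\\
&&0.6&0.1&1/3&0.12&0.08\\
&&0.7&0.1&1/3&0.21&0.06\\
\hline
1&1/3&0.7&0&0.3&0.10&0.08\\
&&0.8&0&0.3&0.10&0.13\\
\hline
0.8&0.7&0&1/3&0.55&0.91&0.91\\
&&0.2&1/3&0.55&0.44&0.44\\
&&0.3&1/3&0.55&0.31&0.23\\
&&0.45&1/3&0.5&0.23&0.08\\
&&0.55&1/3&0.45&0.25&0.11\\
&&0.65&1/3&0.4&0.29&0.18\\
\hline\hline
\end{tabular}
\end{table}

Two consecutive rows in a block of Table \ref{tab} define a rectangle, whose $s$ range is the intersection of their intervals $[s_-,s_+]$. By Eqs.~(\ref{slow}) and (\ref{stair}), these rectangles contain every possible pair $(p,s)$ with $p\le0.8$. In each case the four listed values exceed $2\ell^2$, which equals $0.02$, $0.045$ or $0.08$. Thus $F>0$ throughout, and (\ref{goal}) is proved.

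\section{Stability and imprinted chirp}
\label{stab}

\emph{Power curve.} We have $Q(u)=-2U(u)<0$. If $L_+z=0$ with $z\ne0$ even, then $\langle u,z\rangle\ne0$ by (\ref{goal}). Some $u-tz$ would then be orthogonal to $u$ and have $Q<0$, which is impossible. Since $L_+-D$ is compact, $L_+$ is invertible on even sequences, in both $\ell^2$ and $\ell^1$.

The implicit function theorem continues $u_\omega$ analytically in $\ell^1$. The continuation keeps $\hat u>0$. It also keeps $u>0$, being the eigenvector of the isolated, simple lowest eigenvalue of $-\Delta-V$. By (i), it coincides with the family $u_\omega$.

The derivative $\psi=\partial_\omega u$ satisfies $L_+\psi=-u$. So $Q(\psi)=-\langle u,\psi\rangle$, and this is nonzero by (\ref{goal}). Applying (\ref{goal}) once more,
\[
0\le Q\Big(u-\frac{\|u\|^2}{\langle u,\psi\rangle}\psi\Big)=-2U(u)+\frac{\|u\|^4}{\langle u,\psi\rangle}.
\]
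Hence $dW/d\omega=\langle u,\psi\rangle>0$.

Write $E=T-U/2$, so that $H(v/\sqrt2)=E(v)/2$. Since $u_\omega$ is the maximizer of Sec.~\ref{tapp},
\[
d(\omega)=U(u_\omega)=2[E(u_\omega)+\omega\|u_\omega\|^2],\qquad d'(\omega)=2\|u_\omega\|^2 .
\]
Thus $d$ is strictly convex. The bound $U(v)\le\|v\|^4$ gives $d\ge\omega^2$, and the test sequence $e^{-\sqrt\omega|n|}$ gives $d=O(\omega^{3/2})$ as $\omega\to0$. So $W$ runs from $0$ to $\infty$, which proves (ii).

\emph{Ground states.} Let $\|v\|^2=\|u_\omega\|^2=P$. Strict convexity and $d(0^+)=0$ give $E(u_\omega)<0$. If $U(v)\le T(v)$, then $E(v)\ge0$. Otherwise put $\omega'=[U(v)-T(v)]/P$. The definition of $d$ gives $U(v)\ge d(\omega')$, so
\[
E(v)=\tfrac12U(v)-\omega'P\ge\tfrac12d(\omega')-\omega'P\ge\tfrac12d(\omega)-\omega P=E(u_\omega).
\]
Equality requires $\omega'=\omega$ and that $v$ be a maximizer. This proves (iii). In particular, every bond-centered state has strictly higher energy than the soliton of the same power. This Peierls--Nabarro gap, which in local lattices is exponentially small at low power \cite{JW}, therefore never closes.

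\emph{Stability.} The Hessian of $E+\omega\|\cdot\|^2$ at $u_\omega$ is $2L_+$ on real perturbations and $2L_-$ on imaginary ones. By Eq.~(\ref{odd}) and (\ref{goal}), $L_+>0$ on $u^\perp$. The same holds for $L_-$, since $u>0$ and $L_-u=0$. Both operators are compact perturbations of $D\ge\omega$, so they are coercive on $u^\perp$. For large $K$, the conserved functional $H+\omega W+K[W-W(\omega)]^2$ then exceeds its value on the circle of solitons by at least a constant times the squared distance from it, in a neighborhood of that circle. This is the Lyapunov argument of Refs.~\cite{Wein,GSS}, and it gives (iv).

\emph{Chirp.} We use an energy argument of the kind given in Ref.~\cite{KKFA}. By (iii), the soliton has energy at most $2W-G_0W^2$, that of a single excited site. A phase mask leaves $U$ unchanged and raises $T$ by at most $4W$. Hence, for all $\xi$,
\[
G_0W^2-6W\le U(q(\xi))\le G_0W\Big[\gamma W+(1-\gamma)\max_n|q_n(\xi)|^2\Big].
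\]
Since $\nu=(1-\gamma)G_0$, we get $W-\max_n|q_n|^2\le6/\nu$. For $W>12/\nu$ one site always carries more than half the power. By continuity that site remains $n=0$, which proves (v).

The result covers the chirp $\alpha_n=b|n|$ of Ref.~\cite{FA} for every $b$. The threshold $12/\nu$ tends to $12$ as $\kappa\to\infty$, so at high power the resistance to chirp persists however weak the nonlocality is.

\section{Conclusions}

The fundamental solitons of the nonlocal lattice (\ref{model}) form a single analytic branch. At each power this branch supplies the only ground state, which is centered on a waveguide and nonlinearly stable. The monotone power curve predicted variationally in Ref.~\cite{FA} is thus an exact property of the model, and no choice of $\kappa$ produces a fold of this branch or a jump between competing ground states. Above an explicit power, the light remains trapped under any phase mask. We do not claim that this threshold is sharp, or that the trapped beam breathes with an exact period.

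\end{document}
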